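\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Sph}{\mathbb S}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\tr}{\operatorname{trace}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\nv}[1]{\lVert#1\rVert}

\title[Biharmonic surfaces with flat normal bundle in $\Sph^n$]{Biharmonic surfaces with flat normal bundle\\ in spheres of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Andronic, Montaldo, Oniciuc and Sanna showed that a proper biharmonic surface with flat normal bundle in $\Sph^4$ is minimal in a hypersphere of radius $1/\sqrt2$. We extend their classification to every $\Sph^n$, under a Weingarten hypothesis which is needed only for surfaces that are full in $\Sph^5$ or $\Sph^6$. The mean curvature is always constant, and the only additional surfaces are explicit products of helices in $\Sph^5$ and $\Sph^7$. In particular, we determine all biharmonic rotational surfaces of $\Sph^n$. A holomorphic quadratic differential, defined on every biharmonic surface of a sphere, reduces the problem to an overdetermined system of ordinary differential equations which does not depend on $n$. We rule out non-constant solutions by studying a pole of the mean curvature with a non-Archimedean absolute value.
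\end{abstract}
\maketitle

\section{Introduction}

A map $\varphi\colon M\to\widetilde M$ between Riemannian manifolds is harmonic when its tension field $\tau(\varphi)=\tr\nabla d\varphi$ is zero. It is \emph{biharmonic} when it is a critical point of
\[
 E_2(\varphi)=\frac12\int_M|\tau(\varphi)|^2\,dv_g ,
\]
which, by the work of Jiang \cite{Jiang}, means that
\[
 \tau_2(\varphi)=-\Delta^\varphi\tau(\varphi)-\tr R^{\widetilde M}\bigl(d\varphi,\tau(\varphi)\bigr)d\varphi=0 .
\]
The non-harmonic solutions are called \emph{proper biharmonic}. For an isometric immersion of a surface one has $\tau(\varphi)=2H$, where $H$ is the mean curvature vector field, so proper means non-minimal.

Denote by $\Sph^n$ the unit sphere and by $\Sph^k(2)$ the sphere of radius $1/\sqrt2$. Minimal submanifolds of $\Sph^{n-1}(2)$ are proper biharmonic in $\Sph^n$ \cite{CMO}. According to a conjecture of Balmu\c s, Montaldo and Oniciuc \cite{BMO}, all biharmonic submanifolds of $\Sph^n$ should have constant mean curvature (CMC). Recent progress for surfaces concerns codimension two. The CMC proper biharmonic surfaces of $\Sph^4$ are minimal in $\Sph^3(2)$ \cite{BO}, and Andronic, Montaldo, Oniciuc and Sanna \cite[Theorem~1.1]{AMOS2} reached the same conclusion assuming, in place of CMC, that the normal bundle is flat. Their proof builds on their study of Weingarten surfaces \cite{AMOS1} and on the work of Fu, Hong and Yang \cite{FHY} in $\R^4$ and $\mathbb H^4$. Maeta \cite{Maeta} treated the Wintgen ideal surfaces of $\Sph^4$.

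In higher codimension there are other examples. Let $h\in(0,1)$, $\omega_\pm=\sqrt{2(1\pm h)}$, and define $\psi\colon\R^2\to\Sph^7\subset\CC^4$ by
\begin{equation}\label{eq:helices}
 \psi(x,y)=\left(a_+e^{i\omega_+x},\ a_-e^{i\omega_-x},\ b_+e^{i\omega_+y},\ b_-e^{i\omega_-y}\right),
\end{equation}
where the constants $a_\pm,b_\pm\geq0$ satisfy
\begin{equation}\label{eq:constants}
 a_+^2+b_+^2=a_-^2+b_-^2=\tfrac12,\qquad \omega_+^2a_+^2+\omega_-^2a_-^2=1 .
\end{equation}
These products of helices are proper biharmonic, with flat normal bundle and $|H|=h$. They belong to the family of flat CMC examples described by Loubeau and Oniciuc \cite{LO2}, following Miyata \cite{Miyata}. Relations \eqref{eq:constants} force $a_+b_+\neq0$ and $(a_-,b_-)\neq(0,0)$, so $\psi$ is full in $\Sph^5$ when $a_-b_-=0$, and in $\Sph^7$ otherwise.

As in \cite{AMOS1}, a surface with Gaussian curvature $K$ is a \emph{Weingarten surface} (W-surface) if $d|H|^2\wedge dK=0$. Our main result is the following.

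\begin{theorem}\label{thm:main}
Let $\varphi\colon M^2\to\Sph^n$, $n\geq4$, be a proper biharmonic surface with flat normal bundle, and let $m$ be the dimension of the smallest great sphere containing $\varphi(M)$. If $m\in\{5,6\}$, assume that $M$ is a W-surface. Then $|H|$ is constant and one of the following holds:
\begin{enumerate}[label=\alph*)]
\item $|H|=1$, $m\leq4$, and $\varphi(M)$ is minimal in a small hypersphere $\Sph^3(2)$ of a great sphere $\Sph^4$;
\item $|H|=h\in(0,1)$, $m\in\{5,7\}$, $M$ is flat and, up to isometries, $\varphi$ is locally given by \eqref{eq:helices}--\eqref{eq:constants}.
\end{enumerate}
Conversely, the surfaces in a) and b) are proper biharmonic W-surfaces with flat normal bundle.
\end{theorem}

No global assumption is made on $M$. The case $n=4$ is \cite[Theorem~1.1]{AMOS2}. We do not know whether the Weingarten hypothesis can be dropped for $m\in\{5,6\}$, and the classification in $\Sph^4$ without flatness of the normal bundle remains open. The next two consequences hold in all dimensions with no extra hypothesis. A surface of $\Sph^n$ is \emph{rotational} if it is congruent to $(s,t)\mapsto(\gamma(s),f(s)\cos t,f(s)\sin t)$, with $\gamma(s)\in\R^{n-1}$ and $f>0$.

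\begin{corollary}\label{cor:rotational}
A rotational surface of $\Sph^n$, $n\geq4$, is proper biharmonic if and only if it is as in Theorem~\ref{thm:main}~a), or as in Theorem~\ref{thm:main}~b) with $a_-b_-=0$.
\end{corollary}

\begin{corollary}\label{cor:sphere}
If a proper biharmonic surface with flat normal bundle in $\Sph^n$ is diffeomorphic to $\Sph^2$, then its image is a round sphere $\Sph^2(2)$.
\end{corollary}

Most of the work goes into the following statement. For $n=4$ it was obtained in \cite{AMOS2} by a computer calculation of resultants.

\begin{theorem}\label{thm:cmc}
Every biharmonic W-surface with flat normal bundle in $\Sph^n$ has constant mean curvature.
\end{theorem}

There are three stages in its proof.

\emph{Dependence on one variable.} The Hopf differential of the map $\varphi+H\colon M\to\R^{n+1}$ is holomorphic on any biharmonic surface (Lemma~\ref{lem:hopf}). The surfaces of Theorem~\ref{thm:cmc} are isothermic, and this differential is constant in isothermic coordinates. Together with the Gauss equation, this forces $|H|$ to depend on only one of the coordinates (Proposition~\ref{prop:principal}).

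\emph{Reduction to ODEs.} We work with inner products of normal vector fields, and not with their components in an adapted frame. This gives a single ODE system, with algebraic constraints, for all codimensions (Proposition~\ref{prop:ODE}).

\emph{Analysis at a pole.} If $|H|$ is not constant, the field generated by a solution has a non-Archimedean absolute value for which $|H|^2$ is large. We show that the dominant terms of the equations cannot balance. This is an algebraic form of the leading order analysis of Kovalevskaya and Painlev\'e; for valuations on differential fields see Rosenlicht \cite{Rosenlicht}. No computer algebra is needed.

Section~\ref{sec:prelim} contains the basic equations. In Section~\ref{sec:W} we show that the Weingarten condition is automatic when $m\notin\{5,6\}$; for $m\leq4$ we quote this from \cite{AMOS2}, and no other result of that paper is used. The three stages above occupy Sections~\ref{sec:principal}--\ref{sec:pole}. Theorem~\ref{thm:main} and its corollaries are proved in Section~\ref{sec:proof}.

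\section{Preliminaries}\label{sec:prelim}

Surfaces are smooth and connected, and carry the induced metric $g$. We write $B$, $A$ and $\nabla^\perp$ for the second fundamental form, the shape operator and the normal connection in $\Sph^n$. Laplacians have the sign $\Delta=-\tr\nabla^2$. Throughout,
\[
 \rho=|H|^2,\qquad \sigma=\rho-1 .
\]

\subsection{Biharmonic surfaces in spheres}
For a surface of $\Sph^n$, the equation $\tau_2(\varphi)=0$ reads $\Delta^\varphi H=2H$. Its normal and tangent parts are (see \cite{Oniciuc})
\begin{equation}\label{eq:biharmonic}
 \Delta^\perp H+\tr B(\cdot,A_H\cdot)-2H=0,\qquad
 2\tr A_{\nabla^\perp_{(\cdot)}H}(\cdot)+\grad\rho=0 .
\end{equation}
Regard $\varphi$ and $H$ as maps into $\R^{n+1}$. Since $\langle dH,\varphi\rangle=0$, the part of $\Delta H$ orthogonal to $\varphi$ is $\Delta^\varphi H$, and $\langle\Delta H,\varphi\rangle=\langle dH,d\varphi\rangle=-2\rho$. So, of the two equations
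\begin{equation}\label{eq:ambient}
 \Delta\varphi=2\varphi-2H,\qquad \Delta H=2H-2\rho\varphi ,
\end{equation}
the first always holds and the second is equivalent to biharmonicity.

In isothermal coordinates $\Delta=-|\varphi_x|^{-2}(\partial_x^2+\partial_y^2)$, and \eqref{eq:ambient} is a semilinear elliptic system with polynomial nonlinearity. Hence a biharmonic surface is real analytic in such coordinates \cite{Morrey}. In particular, if $\rho$ is constant on a non-empty open set, or if such a set is mapped into a great sphere, then the same is true for $M$.

The differential $\langle B(\partial_z,\partial_z),H\rangle dz^2$ of a biharmonic surface is holomorphic exactly in the CMC case \cite{LO1,MOR}. The following one is always holomorphic.

\begin{lemma}\label{lem:hopf}
Let $\varphi\colon M^2\to\Sph^n$ be biharmonic, let $z$ be a local conformal coordinate, and put $Y=\varphi+H$. Then $\mathcal Q=\langle Y_z,Y_z\rangle\,dz^2$ is holomorphic.
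\end{lemma}

\begin{proof}
By \eqref{eq:ambient}, $\Delta Y=-2\sigma\varphi$. Since $\langle dY,\varphi\rangle=0$, we get $\langle Y_{z\bar z},Y_z\rangle=0$.
\end{proof}

\subsection{Principal coordinates}
Suppose that the normal bundle is flat, so that the shape operators commute. Near a non-umbilical point there are \emph{principal coordinates} $(x,y)$, that is, $g=e^{2\alpha}dx^2+e^{2\beta}dy^2$ and
\[
 B(E_1,E_1)=H+N,\qquad B(E_1,E_2)=0,\qquad B(E_2,E_2)=H-N,
\]
where $E_1=e^{-\alpha}\partial_x$, $E_2=e^{-\beta}\partial_y$ and $N\neq0$. Exchanging $x$ and $y$ changes the sign of $N$. From now on, \emph{subscripts on $H$ and $N$ denote derivatives with respect to $\nabla^\perp$}; these derivatives commute. We set
\[
 p=\langle H,N\rangle,\qquad q=|N|^2,\qquad \kappa=(\alpha-\beta)_{xy}.
\]
The Gauss equation is $K=1+\rho-q$, and the Weingarten formula gives
\begin{equation}\label{eq:dY}
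 Y_x=H_x-(\sigma+p)\varphi_x,\qquad Y_y=H_y-(\sigma-p)\varphi_y .
\end{equation}

\begin{proposition}\label{prop:basic}
In principal coordinates, a biharmonic surface with flat normal bundle satisfies
\begin{gather}
 N_x=H_x-2\beta_xN,\qquad N_y=-H_y-2\alpha_yN,\label{eq:codazzi}\\
 H_{xy}+\alpha_yH_x+\beta_xH_y+\kappa N=0,\label{eq:Hxy}\\
 e^{-2\alpha}\bigl(H_{xx}+(\beta-\alpha)_xH_x\bigr)+e^{-2\beta}\bigl(H_{yy}+(\alpha-\beta)_yH_y\bigr)=2\sigma H+2pN,\label{eq:normal}\\
 \langle N,H_x\rangle=-\rho_x,\qquad \langle N,H_y\rangle=\rho_y,\label{eq:tangent}\\
 p_x=-\tfrac12\rho_x-2\beta_xp,\qquad p_y=\tfrac12\rho_y-2\alpha_yp,\label{eq:dp}\\
 q_x=-2\rho_x-4\beta_xq,\qquad q_y=-2\rho_y-4\alpha_yq,\label{eq:dq}\\
 2q^2\kappa=\rho_xK_y-\rho_yK_x,\qquad \langle H_x,H_y\rangle=2\kappa p .\label{eq:kappa}
\end{gather}
\end{proposition}

\begin{proof}
Relations \eqref{eq:codazzi} are the Codazzi equations, and \eqref{eq:Hxy} is $N_{xy}=N_{yx}$. Equations \eqref{eq:normal} and \eqref{eq:tangent} are \eqref{eq:biharmonic}. Differentiating $p$ and $q$ with \eqref{eq:codazzi} and \eqref{eq:tangent} gives \eqref{eq:dp} and \eqref{eq:dq}. From $q_{xy}=q_{yx}$ we obtain
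\[
 \kappa q=\beta_xq_y-\alpha_yq_x=\frac{\rho_yq_x-\rho_xq_y}{2q},
\]
which is the first relation in \eqref{eq:kappa}. From $p_{xy}=p_{yx}$ we obtain $\rho_{xy}+\alpha_y\rho_x+\beta_x\rho_y=2\kappa p$. The inner product of \eqref{eq:Hxy} with $H$ is
\[
 \tfrac12(\rho_{xy}+\alpha_y\rho_x+\beta_x\rho_y)-\langle H_x,H_y\rangle+\kappa p=0,
\]
and the second relation follows.
\end{proof}

\section{The Weingarten condition}\label{sec:W}

For codimension two we use the following result. Its proof adapts \cite[Lemma~4.3]{FHY} and involves symbolic computation.

\begin{proposition}[{\cite[Proposition~4.1]{AMOS2}}]\label{prop:AMOS}
Let $M^2\to\Sph^4$ be a biharmonic surface with flat normal bundle on which $H\neq0$, $d\rho\neq0$, $A_H\neq\rho\Id$ and $\nabla^\perp(H/|H|)\neq0$ everywhere. Then, near each point of an open dense set, $|H|$ and $K$ are both annihilated by a unit vector field. In particular, $M$ is a W-surface.
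\end{proposition}

\begin{proposition}\label{prop:W}
Let $\varphi\colon M^2\to\Sph^n$ be a biharmonic surface with flat normal bundle which is not a W-surface. Then $m\in\{5,6\}$ and $\mathcal Q\not\equiv0$.
\end{proposition}

\begin{proof}
Let $U$ be a connected open set on which $d\rho\wedge dK\neq0$; then $H\neq0$ on $U$. Since $K=1+\rho$ at umbilical points, we may shrink $U$ so that it carries principal coordinates. By \eqref{eq:kappa} we have $\kappa\neq0$, and by \eqref{eq:dp} we may also assume $p\neq0$. Then \eqref{eq:dY} and \eqref{eq:kappa} give
\begin{equation}\label{eq:nonzero}
 \langle Y_x,Y_y\rangle=\langle H_x,H_y\rangle=2\kappa p\neq0 .
\end{equation}
Thus $Y$ is not weakly conformal, that is, $\mathcal Q\not\equiv0$.

Suppose that $m\leq4$. By Proposition~\ref{prop:AMOS}, $H/|H|$ is parallel on $U$, so $H_x=\rho_xH/(2\rho)$ and $H_y=\rho_yH/(2\rho)$. Now \eqref{eq:tangent} becomes $(p+2\rho)\rho_x=(p-2\rho)\rho_y=0$. Hence $\rho_x\rho_y=0$, in contradiction with \eqref{eq:nonzero}.

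To bound $m$ from above, let $\mathcal V=\spn\{H,N,H_x,H_y,H_{xx}\}$, and shrink $U$ so that $\mathcal V$ has constant rank. By \eqref{eq:codazzi}--\eqref{eq:normal}, the derivatives of the first four generators belong to $\mathcal V$. Differentiating \eqref{eq:Hxy} gives $H_{xxy},H_{xyy}\in\mathcal V$, and differentiating \eqref{eq:normal} then gives $H_{xxx}\in\mathcal V$. So $\mathcal V$ is parallel and contains the image of $B$. Therefore $\R\varphi\oplus TM\oplus\mathcal V$ is a constant subspace of $\R^{n+1}$, and $m\leq2+\operatorname{rank}\mathcal V$.

It remains to exclude rank five. Put $\Omega=H\wedge N\wedge H_x\wedge H_y\wedge H_{xx}$. By \eqref{eq:codazzi}--\eqref{eq:normal}, the five factors contribute to $\Omega_y$ the multiples $0$, $-2\alpha_y$, $-\alpha_y$, $(\beta-\alpha)_y$ and $-\alpha_y$ of $\Omega$, respectively. So $\Omega_y=(\beta-5\alpha)_y\Omega$. Symmetrically,
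\[
 \widetilde\Omega=H\wedge N\wedge H_x\wedge H_y\wedge H_{yy}=-e^{2\beta-2\alpha}\Omega
\]
satisfies $\widetilde\Omega_x=(\alpha-5\beta)_x\widetilde\Omega$, that is, $\Omega_x=(3\alpha-7\beta)_x\Omega$. The identity $\Omega_{xy}=\Omega_{yx}$ now yields $8\kappa\Omega=0$. Hence $\Omega=0$ and $m\leq6$.
\end{proof}

\section{The mean curvature depends on one principal coordinate}\label{sec:principal}

In this section and the next two, $M$ is a biharmonic W-surface with flat normal bundle in $\Sph^n$, and we work near a non-umbilical point. By \eqref{eq:kappa}, $\kappa=0$. After reparametrizing $x$ and $y$ separately, we may thus assume that the coordinates are \emph{isothermic}:
\[
 \alpha=\beta=u,\qquad \Lambda:=e^{2u},\qquad u_{xx}+u_{yy}=-\Lambda K .
\]
Relations \eqref{eq:dq} become
\begin{equation}\label{eq:du}
 dq+2\,d\rho+4q\,du=0 .
\end{equation}
Note that \emph{if $u$ is constant on a connected open set, then so is $\rho$}. Indeed, in that case $K=0$, so $dq=d\rho$, and \eqref{eq:du} gives $3\,d\rho=0$.

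\begin{lemma}\label{lem:c}
There is a real constant $c$ such that
\begin{gather}
 |H_x|^2-|H_y|^2+4\Lambda\sigma p=2c,\label{eq:c}\\
 (\Lambda\rho_x)_x-(\Lambda\rho_y)_y=-2c\Lambda-2\Lambda^2p(q-\sigma).\label{eq:wave}
\end{gather}
\end{lemma}

\begin{proof}
Let $z=x+iy$. By \eqref{eq:dY} and \eqref{eq:kappa}, the holomorphic function $4\langle Y_z,Y_z\rangle$ equals the left side of \eqref{eq:c}. Being real, it is constant. Next, by \eqref{eq:tangent}, \eqref{eq:codazzi} and \eqref{eq:normal},
\begin{align*}
 \rho_{yy}-\rho_{xx}&=\langle N,H_x\rangle_x+\langle N,H_y\rangle_y\\
 &=|H_x|^2-|H_y|^2+2u_x\rho_x-2u_y\rho_y+2\Lambda p(\sigma+q).
\end{align*}
Substituting \eqref{eq:c}, we obtain \eqref{eq:wave}.
\end{proof}

\begin{proposition}\label{prop:principal}
In isothermic coordinates, $\rho_x\rho_y=0$.
\end{proposition}

\begin{proof}
Suppose that $\rho_x\rho_y\neq0$ on a small rectangle, on which we may also assume $\sigma\neq0$. By the Weingarten condition and \eqref{eq:du}, $q$ and $u$ are functions of $\rho$. Choose a function $s$ of $\rho$ with $ds=\Lambda\,d\rho$, and denote $d/ds$ by a prime, so that $\sigma'=1/\Lambda$. Put $t=-2\Lambda p$. By \eqref{eq:dp}, $t_x=s_x$ and $t_y=-s_y$. Hence $(s,t)$ are local coordinates, and
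\[
 s=\xi(x)+\eta(y),\qquad t=\xi(x)-\eta(y)
\]
for some functions $\xi$ and $\eta$. The function $Z=s_x^2+s_y^2$ is the sum of a function of $\xi$ and a function of $\eta$. In the coordinates $(s,t)$ it satisfies
\[
 Z_s=s_{xx}+s_{yy},\qquad Z_t=s_{xx}-s_{yy},\qquad Z_{ss}=Z_{tt}.
\]
Let $b=\Lambda(q-\sigma)=\Lambda(2-K)$, which is a function of $s$. Equation \eqref{eq:wave} says that $Z_t=-2c\Lambda+bt$, so
\[
 Z=\tfrac12bt^2-2c\Lambda t+w(s)
\]
for some function $w$. Moreover, $b-2\Lambda=-\Lambda K=u_{xx}+u_{yy}=(u'Z)_s$. We compare the coefficients of $t^2$ and $t^0$ in this equation and in $Z_{ss}=Z_{tt}$, and find
\begin{equation}\label{eq:bw}
 b''=0,\qquad w''=b,\qquad (u'b)'=0,\qquad 2\Lambda=b-(u'w)' .
\end{equation}
In particular, $b'$ is constant and $w$ is a polynomial of degree at most three, whose coefficient of $s^3$ is $b'/6$.

Let $\ell=\sigma\Lambda$, so that $2\ell u'=\ell'-1$. Inserting $q=\sigma+b/\Lambda$ in \eqref{eq:du} gives $3+b'+2u'b+4\ell u'=0$, that is,
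\begin{equation}\label{eq:ell}
 2\ell'+1+b'+2u'b=0 .
\end{equation}
By \eqref{eq:bw}, $\ell'$ is constant, and $\ell'\neq1$ because $u$ is not constant. If $\ell'=0$, then $u'$ is a non-zero constant and $\Lambda$ is an exponential function of $s$, whereas \eqref{eq:bw} makes it a polynomial. Therefore $\ell=\ell'\cdot(s-s_0)$ for some $s_0$, and
\[
 2u'=\frac{\gamma}{s-s_0},\qquad \Lambda=C|s-s_0|^\gamma,\qquad \gamma=1-\frac1{\ell'}\notin\{0,1\},\qquad C>0 .
\]
The last equation of \eqref{eq:bw} expresses $2\Lambda$ as a linear combination of $(s-s_0)^{-2}$, $1$ and $s-s_0$, the coefficient of $s-s_0$ being $b'(1-\gamma/6)$. It follows that $\gamma=-2$, so $\ell'=1/3$, and that $b'=0$. As $u'b$ is constant and $u'$ is not, $b=0$. Then \eqref{eq:ell} reads $5/3=0$, a contradiction.
\end{proof}

\section{Reduction to ordinary differential equations}\label{sec:ODE}

Assume that $\rho$ is not constant. A totally umbilical surface has parallel mean curvature vector field, so $M$ has non-umbilical points. By analyticity and Proposition~\ref{prop:principal}, after possibly exchanging $x$ and $y$, there is a rectangle on which $\rho_y=0$ and $\rho_x\neq0$. There $q$ and $u$, being functions of $\rho$, depend only on $x$, and so does $p$, by \eqref{eq:dp}. As $u$ is not constant, we may assume $u_x\neq0$. We introduce
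\[
 D=-\frac1{2u_x}\frac d{dx},\qquad r=D\rho,\qquad T=\frac{u_x^2}{\Lambda}>0,\qquad
 \Phi=\frac c\Lambda,\qquad \Psi=T+1+|H-N|^2>0 .
\]
Thus
\begin{equation}\label{eq:TK}
 T=\Psi-1-\rho+2p-q,\qquad K=1+\rho-q .
\end{equation}

\begin{proposition}\label{prop:ODE}
There are constants $c_1$ and $c_2$ such that $\Phi=c_1\Psi$ and
\begin{gather}
 Dp=p-\tfrac12r,\qquad Dq=2q-2r,\qquad DT=T+K,\qquad D\Psi=\Psi,\label{eq:D}\\
 2T\,Dr+(K-2T)r=-\Phi+(\sigma-q)p,\label{eq:A}\\
 2Tr=3\Phi+(q-5\sigma)p+2\sigma\rho+2p^2,\label{eq:B}\\
 (11\sigma+q-18p)r=4\Phi-4p(q+2\sigma)+8\sigma\rho,\label{eq:C}\\
 2(\Phi-2\sigma p)(\rho q-p^2)-Tr^2(4\rho+4p+q)=c_2\Psi^3 .\label{eq:G}
\end{gather}
\end{proposition}

\begin{proof}
The first three relations in \eqref{eq:D} are \eqref{eq:dp}, \eqref{eq:dq} and $u_{xx}=-\Lambda K$. The fourth follows from them by \eqref{eq:TK}. Since $D(\Lambda^{-1})=\Lambda^{-1}$, the product $\Lambda\Psi$ is a positive constant, and so $\Phi=c_1\Psi$. We also have
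\begin{equation}\label{eq:rhoxx}
 \rho_x=-2u_xr,\qquad \rho_{xx}=2\Lambda(Kr+2T\,Dr),
\end{equation}
which turns \eqref{eq:wave} into \eqref{eq:A}.

We claim that $H_y=0$. In a parallel normal frame, \eqref{eq:Hxy} gives $H_y=e^{-u}V(y)$ for a vector-valued function $V$. Differentiating \eqref{eq:normal} with respect to $y$ and using $N_y=-H_y$, we get
\[
 V_{yy}=-\Lambda(T+K-2\sigma+2p)V .
\]
If $V\not\equiv0$, then $\Lambda(T+K-2\sigma+2p)$ is constant. Adding $\Lambda\Psi$ shows that $\Lambda(2T+4)$ is constant, so $DT=T+2$. Hence $K=2$, that is, $q=\sigma$, and \eqref{eq:D} gives $r=\frac23\sigma$. Equation \eqref{eq:A} becomes $\frac49\sigma(3-T)=-\Phi$. Applying $D-1$, we obtain $\sigma(3+\frac23T)=0$. This is impossible, since $T>0$ and $\sigma$ is not constant, and the claim follows.

Now \eqref{eq:c} gives $|H_x|^2=2\Lambda(\Phi-2\sigma p)$. The inner product of \eqref{eq:normal} with $H$ is $\frac12\rho_{xx}=|H_x|^2+2\Lambda(\sigma\rho+p^2)$, or
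\[
 Kr+2T\,Dr=2\Phi-4\sigma p+2\sigma\rho+2p^2 .
\]
Subtracting \eqref{eq:A}, we obtain \eqref{eq:B}. Next we apply $D$ to \eqref{eq:B}. By \eqref{eq:D}, \eqref{eq:A} and \eqref{eq:B}, the left side gives
\[
 5\Phi+(q-9\sigma)p+4\sigma\rho+4p^2+Kr,
\]
and the right side gives
\[
 3\Phi+(3q-5\sigma)p+4p^2+\left(\tfrac92\sigma+2\rho-\tfrac12q-9p\right)r .
\]
The equality of these two expressions is \eqref{eq:C}.

Finally, by \eqref{eq:codazzi} and \eqref{eq:normal}, $\Theta=H\wedge N\wedge H_x$ satisfies $\Theta_x=-2u_x\Theta$, so $\Lambda^2|\Theta|^2$ is constant. By \eqref{eq:tangent}, the Gram determinant of $H$, $N$, $H_x$ is
\[
 |\Theta|^2=|H_x|^2(\rho q-p^2)-\rho_x^2\left(\rho+p+\tfrac14q\right).
\]
Dividing by $\Lambda$ and using \eqref{eq:rhoxx}, we get \eqref{eq:G}.
\end{proof}

\section{Proof of Theorem~\ref{thm:cmc}}\label{sec:pole}

We continue to assume that $\rho$ is not constant, and derive a contradiction from \eqref{eq:TK}--\eqref{eq:G}. Our functions are analytic in $x$, so they generate a subfield $\mathcal F=\CC(\rho,\Psi,p,q)$ of the field of meromorphic germs at a point. By \eqref{eq:B}, $r\in\mathcal F$, so $D$ is a derivation of $\mathcal F$. The element $\rho$ is transcendental over $\CC$.

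\subsection{The absolute value}
Given a non-Archimedean absolute value $\nv{\cdot}$ and a real number $\mu>0$, we write $o(\mu)$ for any element of absolute value strictly less than $\mu$. If the residue field is $\CC$ and $\nv f\leq1$, then $f=f_0+o(1)$ for a unique $f_0\in\CC$, the \emph{residue} of $f$.

\begin{lemma}\label{lem:value}
There is a non-Archimedean absolute value on $\mathcal F$, trivial on $\CC$ and with residue field $\CC$, such that $\nv\rho>1$ and, with $\delta=\max\{1,\nv{r/\rho}\}$, the following hold.
\begin{enumerate}[label=\alph*)]
\item For all $f\in\mathcal F$, $\nv{Df}\leq\delta\nv f$. If $\nv{f_1}=\nv{f_2}\neq0$, then $Df_1/f_1=Df_2/f_2+o(\delta)$.
\item Suppose that $\nv\Psi>1$, and define $\nu(f)$ by $\nv f=\nv\Psi^{\nu(f)}$. Then $Df/f=\nu(f)+o(1)$ for $f=\rho$; in particular, $\nv r=\nv\rho$. If moreover $\nv\Psi\geq\max\{\nv p,\nv q\}$, then the same formula holds for every $f\neq0$.
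\end{enumerate}
\end{lemma}

\begin{proof}
For a $\mathbb Q$-subspace $\Gamma$ of $\R$, let $\CC((X^\Gamma))$ be the field of formal series $\sum_{\gamma\in\Gamma}c_\gamma X^\gamma$ with well-ordered support. It is algebraically closed \cite{MacLane}. A series with lowest exponent $\gamma$ is given the absolute value $e^{-\gamma}$.

Go through $\rho,\Psi,p,q$ in this order, and \emph{select} each element which is transcendental over the field generated by the preceding ones. This gives a transcendence basis $t_1=\rho,t_2,\dots,t_k$ of $\mathcal F$. We embed $\mathcal F$ in a series field, one generator at a time. A selected element $t_i$ is sent to $X^{\gamma_i}$, where $\gamma_i$ is not in the $\mathbb Q$-span of $\gamma_1,\dots,\gamma_{i-1}$. A non-selected element is sent to a root of its minimal polynomial in the series field over the $\mathbb Q$-span of the exponents already chosen. We choose the $\gamma_i$ so that
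\begin{itemize}
\item $\nv\rho>1$;
\item $\nv\Psi<1$, if $\Psi$ is selected;
\item $\nv f>\max\{\nv\rho,\nv\Psi\}$, if $f\in\{p,q\}$ is selected.
\end{itemize}

Let $\Gamma=\sum_i\mathbb Q\gamma_i$, and let $\theta_i$ be the derivation of $\CC((X^\Gamma))$ which multiplies the term of exponent $\sum_j\nu_j\gamma_j$ by $\nu_i$. The derivations $D$ and $\sum_i(Dt_i/t_i)\theta_i$ agree on the transcendence basis, hence on $\mathcal F$. If $\nv f=\prod_i\nv{t_i}^{\nu_i}$ with $\nu_i\in\mathbb Q$, then $\theta_if/f=\nu_i+o(1)$, and so
\begin{equation}\label{eq:log}
 \frac{Df}f=\sum_{i=1}^k\bigl(\nu_i+o(1)\bigr)\frac{Dt_i}{t_i}.
\end{equation}
This proves a) with $\delta'=\max_i\nv{Dt_i/t_i}$ in place of $\delta$. By \eqref{eq:D} and our choices, $\delta'\leq\delta$. Conversely, $\delta'\geq\nv{r/\rho}$ and $\delta'\geq\nv{D\Psi/\Psi}=1$. So $\delta'=\delta$.

If $f$ is algebraic over $\CC(\rho)$, then $\theta_if=0$ for $i>1$, and \eqref{eq:log} reduces to $Df/f=(\nu_1+o(1))r/\rho$. If $\nv\Psi>1$, then $\Psi$ is not selected, so this applies to $\Psi$, with $\nu_1>0$. Dividing the two formulas and using $D\Psi=\Psi$, we get $Df/f=\nu(f)+o(1)$ for all $f\neq0$ algebraic over $\CC(\rho)$. Under the last hypothesis of b), $p$ and $q$ are not selected either, so $\mathcal F$ is algebraic over $\CC(\rho)$.
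\end{proof}

We fix such an absolute value and put
\[
 R=\max\{\nv\rho,\nv p,\nv q\}>1 .
\]
Note that $\nv\Phi\leq\nv\Psi$ and $\sigma=\rho+o(\nv\rho)$.

\subsection{The dominant terms}

\begin{lemma}\label{lem:bounds}
We have $\nv\Psi<R$ and $\nv r\leq R$.
\end{lemma}

\begin{proof}
Suppose that $\nv\Psi\geq R$. Then $\nv T\leq\nv\Psi$, and Lemma~\ref{lem:value}~b) applies to all non-zero elements. Since $2r=2q-Dq$ and $\nu(q)\leq1$, we have $\nv q=\nv r=\nv\rho$. If $\nv p=\nv\Psi$, then $r=2(p-Dp)=o(\nv\Psi)$, and $2p^2$ is strictly larger than every other term of \eqref{eq:B}. If $\nv p<\nv\Psi$, then $\nv r=\nv{p-Dp}=\nv p$. In this case $\nv r=R<\nv\Psi=\nv T$, and $2Tr$ is strictly larger than every other term of \eqref{eq:B}. Both cases are impossible, so $\nv\Psi<R$.

Suppose now that $\nv r>R$. The right sides of \eqref{eq:B} and \eqref{eq:C} have absolute value at most $R^2$, so
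\[
 \rho-2p+q=o(R),\qquad 11\rho+q-18p=o(R).
\]
Thus $p=\frac58\rho+o(R)$ and $q=\frac14\rho+o(R)$. It follows that $\nv p=\nv\rho=R$ and $\delta=\nv r/R$. Lemma~\ref{lem:value}~a) gives $Dp=\frac58r+o(\nv r)$, while \eqref{eq:D} gives $Dp=-\frac12r+o(\nv r)$. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:rho}
We have $\nv\rho=R$.
\end{lemma}

\begin{proof}
Suppose that $\nv\rho<R$. Divide $p$, $q$, $r$ by a fixed element of absolute value $R$, and let $p_0$, $q_0$, $r_0$ be the residues of the quotients. Then $(p_0,q_0)\neq(0,0)$, and \eqref{eq:B}, \eqref{eq:C} and \eqref{eq:G} give
\begin{gather*}
 2(2p_0-q_0)r_0=p_0(q_0+2p_0),\qquad (q_0-18p_0)r_0=-4p_0q_0,\\
 (2p_0-q_0)(4p_0+q_0)r_0^2=0 .
\end{gather*}
If $q_0=2p_0$, the first equation forces $p_0=q_0=0$. If $q_0=-4p_0\neq0$, the first two equations give $r_0=-p_0/6$ and $r_0=-8p_0/11$, which are incompatible. Hence $r_0=0$, and the first two equations then give $p_0=0$.

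So $\nv q=R$ and $0<\mu:=\max\{\nv p,\nv r\}<R$. Put $L=\max\{R\mu,\nv\rho^2\}$. Since $T=-q+o(R)$, equations \eqref{eq:B} and \eqref{eq:C} read
\[
 -q(2r+p)=3\Phi+2\rho^2+o(L),\qquad q(r+4p)=4\Phi+8\rho^2+o(L).
\]
Here $\Phi=o(L)$. This is clear if $\nv\Psi\leq1$; otherwise $\mu\geq\nv r=\nv\rho>1$ by Lemma~\ref{lem:value}~b), and $\nv\Phi<R<L$. Solving, we find
\[
 7qr=-16\rho^2+o(L),\qquad 7qp=18\rho^2+o(L).
\]
If $L>\nv\rho^2$, these relations give $R\mu<L$ as well, against the definition of $L$. Therefore $L=\nv\rho^2$, and
\[
 \nv{qp}=\nv{qr}=\nv{\rho^2},\qquad r/p=-\tfrac89+o(1).
\]
In particular $\nv r<\nv\rho$, so $\delta=1$. Lemma~\ref{lem:value}~a) gives $D(qp)/(qp)=2r/\rho+o(1)=o(1)$. But \eqref{eq:D} gives $D(qp)/(qp)=2+1+\frac49+o(1)$, a contradiction.
\end{proof}

From now on $\delta=1$, by Lemmas~\ref{lem:bounds} and \ref{lem:rho}.

\begin{lemma}\label{lem:balance}
We have $p=\sigma+o(R)$, $q=\sigma+o(R)$, $r=\frac23\sigma+o(R)$ and $\nv\Psi\leq1$.
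\end{lemma}

\begin{proof}
For $\nv f\leq R$, let $f_0$ be the residue of $f/\rho$, and put $\lambda=r_0$. By Lemma~\ref{lem:value}~a), $(Df)_0=\lambda f_0$. Hence \eqref{eq:D} gives
\[
 (1-\lambda)p_0=\tfrac12\lambda,\qquad (2-\lambda)q_0=2\lambda,\qquad (\lambda-1)T_0=K_0=1-q_0 .
\]
Equation \eqref{eq:A} gives $2\lambda(\lambda-1)T_0+\lambda K_0=K_0p_0$, that is, $K_0(3\lambda-p_0)=0$. If $p_0=3\lambda$, then $(\lambda,p_0,q_0)$ is $(0,0,0)$ or $(\frac56,\frac52,\frac{10}7)$. On the other hand, \eqref{eq:B} gives
\[
 2\lambda(2p_0-1-q_0)=(q_0-5)p_0+2+2p_0^2,
\]
which reads $0=2$ in the first case and $\frac{30}7=\frac{39}7$ in the second. Therefore $K_0=0$, so $q_0=1$, $\lambda=\frac23$ and $p_0=1$. If $\nv\Psi>1$, Lemma~\ref{lem:value}~b) would give $R=\nv\Psi^{2/3}<\nv\Psi$, contrary to Lemma~\ref{lem:bounds}.
\end{proof}

\subsection{The next order}
One balance of dominant terms has survived. We exclude it by means of the terms of the next order.

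\begin{proof}[Proof of Theorem~\ref{thm:cmc}]
If $\rho$ is not constant, Lemma~\ref{lem:balance} allows us to write
\[
 q=\sigma+a,\qquad p=\sigma+b,\qquad r=\tfrac23\sigma+v,\qquad
 \mu:=\max\{1,\nv a,\nv b,\nv v\}<R=\nv\sigma .
\]
By \eqref{eq:TK} and \eqref{eq:D},
\[
 K=2-a,\qquad T=\Psi-2-a+2b,\qquad Da=2a-3v .
\]
Equation \eqref{eq:A} multiplied by $3$, and equations \eqref{eq:B} and \eqref{eq:C}, become exactly
\begin{align}
 \sigma\left(a+4-\tfrac43T\right)&=-3\Phi-3ab+2Tv-3Kv-6T\,Dv,\label{eq:A2}\\
 \sigma\left(\tfrac43T-a-2\right)&=3\Phi+ab+2b^2-2Tv,\label{eq:B2}\\
 \sigma\left(\tfrac{14}3a-6v-8\right)&=4\Phi-4ab-v(a-18b).\label{eq:C2}
\end{align}
The sum of \eqref{eq:A2} and \eqref{eq:B2} is
\begin{equation}\label{eq:sum}
 2\sigma=2b^2-2ab-3Kv-6T\,Dv .
\end{equation}
All four right sides have absolute value at most $\mu^2$. Hence \eqref{eq:sum} shows that $\mu>1$. Since $\mu^2<R\mu$, equations \eqref{eq:B2} and \eqref{eq:C2}, together with the expression of $T$, yield
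\[
 T=\tfrac34a+o(\mu),\qquad v=\tfrac79a+o(\mu),\qquad b=\tfrac78a+o(\mu).
\]
Consequently $\nv a=\nv v=\mu$ and $Da/a=-\frac13+o(1)$. By Lemma~\ref{lem:value}~a), $Dv=-\frac7{27}a+o(\mu)$. Now \eqref{eq:sum} becomes
\[
 2\sigma=\left(\tfrac{49}{32}-\tfrac74+\tfrac73+\tfrac76\right)a^2+o(\mu^2)=\tfrac{105}{32}\,a^2+o(\mu^2).
\]
Thus $\nv\sigma=\nv{a^2}$, and Lemma~\ref{lem:value}~a) gives $D\sigma/\sigma=-\frac23+o(1)$. This contradicts $D\sigma=r=\frac23\sigma+o(R)$. Hence $\rho$ is constant.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By the hypothesis and Proposition~\ref{prop:W}, $M$ is a W-surface. By Theorem~\ref{thm:cmc}, $\rho=h^2$ for a constant $h>0$. The inner product of the first equation of \eqref{eq:biharmonic} with $H$ is
\begin{equation}\label{eq:cmc}
 |\nabla^\perp H|^2+|A_H-\rho\Id|^2=-2\sigma\rho ,
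\end{equation}
so $h\leq1$.

\emph{Case $h=1$.} By \eqref{eq:cmc}, $\nabla^\perp H=0$ and $A_H=\Id$, so $Y=\varphi+H$ is a constant vector, with $|Y|^2=2$ and $\langle\varphi,Y\rangle=1$. Thus $\varphi(M)$ lies in a hypersphere of radius $1/\sqrt2$. It is minimal there, because $H=Y-\varphi$ is normal to this hypersphere. If $M$ is totally umbilical, then $m=3$. Otherwise \eqref{eq:codazzi} shows that $\spn\{H,N\}$ is parallel on an open set, and $m\leq4$. This is a).

\emph{Case $h<1$.} By \eqref{eq:cmc}, $M$ is not totally umbilical, so we can use the isothermic coordinates of Section~\ref{sec:principal}. We claim that $u$ is constant. By \eqref{eq:dp} and \eqref{eq:dq}, $\Lambda p$ and $\Lambda^2q\neq0$ are constant, and \eqref{eq:wave} gives $c+\Lambda p(q-\sigma)=0$. If $u$ is not constant, then neither is $q$, and so $p=0$ and $c=0$. Then \eqref{eq:c} and \eqref{eq:cmc} give
\[
 |H_x|^2=|H_y|^2=-\Lambda\sigma\rho\neq0 .
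\]
Hence $\partial_y|H_x|^2=2u_y|H_x|^2$. But \eqref{eq:Hxy} and \eqref{eq:kappa} give $\partial_y|H_x|^2=-2u_y|H_x|^2$. So $u_y=0$, and in the same way $u_x=0$. This proves the claim, and we rescale the coordinates so that $u=0$.

Now $\varphi_{xy}=0$ in $\R^{n+1}$. Following \cite{BMO,LO2}, we write $\varphi=\varphi_++\varphi_-$, with $\varphi_\pm=\frac12(\varphi\mp H/h)$. By \eqref{eq:ambient},
\[
 \Delta\varphi_\pm=\omega_\pm^2\varphi_\pm,\qquad \partial_x\partial_y\varphi_\pm=0,\qquad
 |\varphi_\pm|^2=\tfrac12,\qquad \langle\varphi_+,\varphi_-\rangle=0 .
\]
The first two relations give
\[
 \varphi_\pm=P_\pm\cos\omega_\pm x+P'_\pm\sin\omega_\pm x+Q_\pm\cos\omega_\pm y+Q'_\pm\sin\omega_\pm y
\]
for eight constant vectors. Since $\omega_+>\omega_->0$, comparing frequencies in the last two relations shows that these vectors are mutually orthogonal, that $|P_\pm|=|P'_\pm|=:a_\pm$ and $|Q_\pm|=|Q'_\pm|=:b_\pm$, and that $a_\pm^2+b_\pm^2=\frac12$. The remaining relation in \eqref{eq:constants} is $|\varphi_x|^2=1$. By analyticity, $M$ is flat and this description holds near every point. This is b).

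For the converse, the surfaces in a) are proper biharmonic by \cite{CMO}, and their shape operators commute because one of the two normal directions in $\Sph^4$ is umbilical. By \eqref{eq:constants}, $\psi$ is an isometric immersion, and its normal bundle is flat because $\psi_{xy}=0$. If $\psi_\pm$ is its part of frequency $\omega_\pm$, then $H=h(\psi_--\psi_+)$. So $|H|=h$ and \eqref{eq:ambient} holds. All these surfaces are CMC, hence W-surfaces.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rotational}]
On a rotational surface, $\partial_s$ and $\partial_t$ are orthogonal, $B(\partial_s,\partial_t)=0$, and $\rho$ and $K$ depend only on $s$. So it is a W-surface with flat normal bundle, and Theorem~\ref{thm:main} applies. The surface \eqref{eq:helices} has no umbilical points, since $q=1+h^2$. If it is rotational, its parallels must therefore be one of the two families of coordinate curves. One of these families consists of circles exactly when $a_-b_-=0$.
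\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sphere}]
We may assume $n\geq4$. A holomorphic quadratic differential on $\Sph^2$ is zero, so $M$ is a W-surface, by Lemma~\ref{lem:hopf} and Proposition~\ref{prop:W}. As $M$ cannot be flat, Theorem~\ref{thm:main} shows that it is minimal in $\Sph^3(2)$. A minimal two-sphere in a round three-sphere is totally geodesic \cite{Almgren}, so the image is $\Sph^2(2)$.
\end{proof}

\end{document}
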